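\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}
\title[Fusion laws and multiplicities]{Fusion laws and the multiplicities of $Q$-polynomial association schemes}
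\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the conjecture of Bannai and Ito that the multiplicities $m_0,\dots,m_d$ of a $Q$-polynomial association scheme form a unimodal sequence. We obtain three more precise statements:
(1) The sequence is log-concave, and strictly so unless $m_1=2$;
(2) We have $m_i\le m_j$ whenever $i\le j$ and $i+j\le d$, which proves a conjecture of Stanton;
(3) Log-concavity and Stanton's inequalities extend to multivariate $Q$-polynomial schemes.

Our method is to decompose the algebra of functions on the scheme into eigenspaces. Log-concavity is then a special case of an inequality for arbitrary commutative schemes, whose hypothesis involves only the fusion law.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

In 1973, Philippe Delsarte singled out two classes of symmetric association schemes, the \textit{$P$-polynomial} and the \textit{$Q$-polynomial} schemes \cite{Del73}. The former are the distance-regular graphs. Their \textit{valencies} $k_0,\dots,k_d$ count the vertices at each distance from a given vertex. Taylor and Levingston showed that these numbers form a unimodal sequence and that $k_i\le k_j$ when $i\le j$ and $i+j\le d$; see \cite{TL78} and \cite[\S 5.1]{BCN89}. Both facts come from inclusions between sets of neighbors.

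The $Q$-polynomial schemes are defined by the formally dual condition, and the role of the valencies is taken over by the \textit{multiplicities} $m_0,\dots,m_d$, the dimensions of the common eigenspaces. In 1984, Eiichi Bannai and Tatsuro Ito conjectured that this sequence is unimodal as well \cite{BI84}. Dennis Stanton later conjectured that $m_i\le m_{i+1}$ and $m_i\le m_{d-i}$ for $i<d/2$; see \cite{CS01}. The difficulty is that the dual parameters do not count anything. In fact, the monotonicity on which the argument for valencies rests is false on the dual side (Example~\ref{ex:johnson}).

John Caughman and Bruce Sagan proved Stanton's conjecture for dual-thin schemes \cite{CS01}, and Arlene Pascasio proved the corresponding inequalities for schemes that are also $P$-polynomial \cite{Pas02}. More recently, Shi, Wang and Sol\'e obtained log-concavity of the multiplicities under an additional hypothesis \cite{SWS25}. See also the survey \cite{MT09}. We are not aware of a proof of either conjecture in general.

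In this paper we prove both conjectures. Every $Q$-polynomial scheme satisfies
\begin{alignat}{2}
 m_{i-1}m_{i+1}&\le m_i^2 &\qquad&\text{for } 1\le i\le d-1, \label{eq:main1}\\
 m_i&\le m_j &&\text{for } i\le j \text{ and } i+j\le d. \label{eq:main2}
\end{alignat}
Moreover, \eqref{eq:main1} is strict unless $m_1=2$, as happens for the ordinary polygons.

We use the language of De Medts, Peacock, Shpectorov and Van Couwenberghe \cite{DPSV20}, in which a \textit{fusion law} is a structure on an abstract set of labels, and a decomposition obeying it need not come from the eigenspaces of an idempotent. They apply this to the Norton algebra on a single eigenspace of a scheme. We apply it to all eigenspaces together, which decompose the algebra of functions on the scheme. This algebra is commutative and associative. When the fusion law leaves only one route between two components, these two properties force an inequality between dimensions.

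\smallskip

In section~\ref{se:krein}, we set up the \textit{Krein fusion law} and the multiplication operators between the components. This material goes back to Cameron, Goethals and Seidel \cite{CGS78}.

In section~\ref{se:squares}, we introduce \textit{squares} in a fusion law and show that each square gives an inequality between four multiplicities (Theorem~\ref{thm:square}). Computing norms of tensors built from the primitive idempotents is a well-established technique; see \cite{CGS78,Suz98,Mar21}.

In section~\ref{se:leading}, we pass to $Q$-polynomial schemes, in any number of variables. Keeping only \textit{leading terms} turns their fusion law into a group fusion law. The resulting operators are analogues of the raising maps in the theory of Terwilliger's subconstituent algebra \cite{Ter92}, but we use a whole space of them at once.

Section~\ref{se:ineq} contains the proofs of \eqref{eq:main1} and \eqref{eq:main2} in their multivariate form (Theorem~\ref{thm:multi}), together with a sharpening of \eqref{eq:main1} (Theorem~\ref{thm:sharp}). In section~\ref{se:equality}, we deal with the case of equality in \eqref{eq:main1} (Theorem~\ref{thm:strict}).

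\begin{notation}
All vector spaces are complex and all inner products are linear in the first argument. The adjoint of a linear map $A$ is written $A^*$. We write $\circ$ for the entrywise product of matrices, and $\N=\{0,1,2,\dots\}$.
\end{notation}

\section{The Krein fusion law}\label{se:krein}

We first recall the language of \cite{DPSV20} and explain how a commutative association scheme fits into it. For background on schemes, we refer to \cite{BI84}.

\begin{definition}
A \emph{fusion law} on a set $D$ assigns a subset $\alpha*\beta\subseteq D$ to all $\alpha,\beta\in D$. A \emph{decomposition} of an algebra $V$ for this law is a direct sum $V=\bigoplus_{\alpha\in D}V_\alpha$ such that $V_\alpha V_\beta\subseteq\bigoplus_{\gamma\in\alpha*\beta}V_\gamma$. If $D$ is an abelian group, then $\alpha*\beta=\{\alpha+\beta\}$ defines its \emph{group fusion law}.
\end{definition}

Fix a commutative association scheme on a finite set $X$. We will only use its Bose--Mesner algebra $\B$. This is a commutative algebra of $X\times X$ matrices that contains the identity and the all-one matrix $J$, and is closed under transposition, complex conjugation and the product $\circ$. Its primitive idempotents $E_\alpha$ (for $\alpha\in D$) form a basis of $\B$. They are Hermitian, have constant diagonal and sum to the identity, and one of them is $E_0=J/|X|$. The scheme is \emph{symmetric} if and only if all $E_\alpha$ are real.

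\begin{definition}\label{def:krein}
\begin{enumerate}[(i)]
\item Let $V=\C^X$, with pointwise multiplication, identity element $\one$ and inner product
\[ (f,g):=\frac1{|X|}\sum_{x\in X}f(x)\overline{g(x)} . \]
Let $V_\alpha:=E_\alpha V$. The numbers $m_\alpha:=\dim V_\alpha$ are the \emph{multiplicities}.
\item The \emph{Krein parameters} are defined by $|X|\,E_\alpha\circ E_\beta=\sum_\gamma q_{\alpha\beta}^\gamma E_\gamma$. The \emph{Krein fusion law} on $D$ is given by
\[ \alpha*\beta:=\{\gamma\in D\mid q_{\alpha\beta}^\gamma\neq0\}. \]
\end{enumerate}
\end{definition}

For $f\in V$, let $M_f$ be the operator of multiplication by $f$.

\begin{lemma}\label{le:balanced}
Let $u,\alpha,\beta\in D$ and let $(f_k)$ be an orthonormal basis of $V_u$. Then the maps $S_k:=E_\beta M_{f_k}E_\alpha\colon V_\alpha\to V_\beta$ satisfy
\[ \sum_k S_kS_k^*=q_{u\alpha}^\beta\id_{V_\beta},\qquad \sum_k S_k^*S_k=\frac{m_\beta}{m_\alpha}\,q_{u\alpha}^\beta\id_{V_\alpha}. \]
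\end{lemma}
\begin{proof}
We have $\sum_k f_k(x)\overline{f_k(y)}=|X|\,E_u(x,y)$ for all $x,y\in X$. Hence, for every matrix $P$,
\[ \sum_k M_{f_k}PM_{f_k}^*=|X|\,E_u\circ P,\qquad \sum_k M_{f_k}^*PM_{f_k}=|X|\,\overline{E_u}\circ P . \]
Taking $P=E_\alpha$ in the first formula gives the first claim. Taking $P=E_\beta$ in the second gives an element of $\B$, which acts on $V_\alpha$ as a scalar. So $\sum_k S_k^*S_k$ is a scalar, and we find its value by comparing traces.
\end{proof}

In particular, $q_{u\alpha}^\beta\ge0$, with equality if and only if all $S_k$ vanish. This gives the following well-known fact.

\begin{proposition}[\cite{CGS78}]\label{pr:dec}
The orthogonal sum $V=\bigoplus_{\alpha\in D}V_\alpha$ is a decomposition of $V$ for the Krein fusion law. \qed
\end{proposition}

It will be convenient to scale the Krein parameters away.

\begin{definition}\label{def:A}
For $\beta\in u*\alpha$ and $f\in V_u$, we let
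\[ A_\alpha^\beta(f):=\bigl(q_{u\alpha}^\beta\bigr)^{-1/2}\,E_\beta M_fE_\alpha\colon V_\alpha\to V_\beta . \]
\end{definition}

By Lemma~\ref{le:balanced}, every orthonormal basis $(f_k)$ of $V_u$ satisfies
\begin{equation}\label{eq:bal}
 \sum_k A_\alpha^\beta(f_k)A_\alpha^\beta(f_k)^*=\id_{V_\beta},\qquad
 \sum_k A_\alpha^\beta(f_k)^*A_\alpha^\beta(f_k)=\frac{m_\beta}{m_\alpha}\id_{V_\alpha}.
\end{equation}

\section{Squares}\label{se:squares}

A function can be multiplied by two other functions in either order. We now isolate the situation in which the fusion law allows a single intermediate component for each order. In this section, the commutative scheme is still arbitrary.

\begin{definition}
Let $u,u'\in D$. A quadruple $(\alpha,\beta,\beta',\tau)$ of elements of $D$ is a \emph{square} of type $(u,u')$ if
\begin{align*}
 \{\gamma\in u*\alpha\mid \tau\in u'*\gamma\}&=\{\beta\}\quad\text{and}\\
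 \{\gamma\in u'*\alpha\mid \tau\in u*\gamma\}&=\{\beta'\}.
\end{align*}
We allow $u=u'$ and $\beta=\beta'$.
\end{definition}

Fix such a square, and orthonormal bases $(f_k)$ of $V_u$ and $(f'_l)$ of $V_{u'}$. We write
\[ P_k:=A_\alpha^\beta(f_k),\quad P'_l:=A_\alpha^{\beta'}(f'_l),\quad
   Q_k:=A_{\beta'}^\tau(f_k),\quad Q'_l:=A_\beta^\tau(f'_l). \]

\begin{lemma}\label{le:commute}
We have $Q'_lP_k=Q_kP'_l$ for all $k$ and $l$.
\end{lemma}
\begin{proof}
By Proposition~\ref{pr:dec}, only the term $\gamma=\beta$ survives in
\[ E_\tau M_{f'_l}M_{f_k}E_\alpha=\sum_{\gamma\in D}E_\tau M_{f'_l}E_\gamma M_{f_k}E_\alpha . \]
So this map equals $\lambda Q'_lP_k$, with $\lambda>0$ independent of $k$ and $l$. Since $M_{f_k}$ and $M_{f'_l}$ commute, it also equals $\lambda'Q_kP'_l$, with $\lambda'>0$ independent of $k$ and $l$. By \eqref{eq:bal},
\[ \sum_{k,l}(Q'_lP_k)(Q'_lP_k)^*=\id_{V_\tau}=\sum_{k,l}(Q_kP'_l)(Q_kP'_l)^*, \]
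and therefore $\lambda=\lambda'$.
\end{proof}

The idea is now to cross the square along its other diagonal. There are two ways to go from $V_\beta$ to $V_{\beta'}$, one through $V_\tau$ and one through $V_\alpha$:
\begin{equation}\label{eq:BC}
 B_{kl}:=Q_k^*Q'_l,\qquad C_{kl}:=P'_lP_k^* .
\end{equation}
We view $B=(B_{kl})$ and $C=(C_{kl})$ as vectors in the space of all such arrays of maps, with inner product $\langle B,C\rangle:=\sum_{k,l}\tr(C_{kl}^*B_{kl})$.

\begin{theorem}\label{thm:square}
Let $(\alpha,\beta,\beta',\tau)$ be a square in the Krein fusion law of a commutative association scheme. Then
\[ m_\alpha m_\tau\le m_\beta m_{\beta'} . \]
More precisely, $\langle B,B\rangle=\langle B,C\rangle=m_\tau$ and
\begin{equation}\label{eq:defect}
 \|C-B\|^2=\frac{m_\beta m_{\beta'}}{m_\alpha}-m_\tau .
\end{equation}
\end{theorem}
\begin{proof}
Summing first over the inner index and using \eqref{eq:bal}, we find
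\begin{align*}
 \langle B,B\rangle&=\sum_{k,l}\tr\bigl((Q'_l)^*Q_kQ_k^*Q'_l\bigr)=\sum_l\tr\bigl((Q'_l)^*Q'_l\bigr)=m_\tau,\\
 \langle C,C\rangle&=\sum_{k,l}\tr\bigl(P_k(P'_l)^*P'_lP_k^*\bigr)=\frac{m_{\beta'}}{m_\alpha}\sum_k\tr(P_kP_k^*)=\frac{m_\beta m_{\beta'}}{m_\alpha}.
\end{align*}
Taking adjoints in Lemma~\ref{le:commute} gives $(P'_l)^*Q_k^*=P_k^*(Q'_l)^*$. Hence
\[ \langle B,C\rangle=\sum_{k,l}\tr\bigl(P_k(P'_l)^*Q_k^*Q'_l\bigr)=\sum_{k,l}\tr\bigl(P_kP_k^*(Q'_l)^*Q'_l\bigr)=m_\tau . \]
Equation \eqref{eq:defect} follows, and its left hand side is non-negative.
\end{proof}

\begin{example}
Consider the conjugacy class scheme of a finite group $G$. Here $D=\Irr(G)$, the space $V_\chi$ is spanned by the matrix coefficients of a representation affording $\chi$, and $m_\chi=\chi(1)^2$. The Krein fusion law is the \emph{representation fusion law} of \cite{DPSV20}. So every square of irreducible characters satisfies $\alpha(1)\tau(1)\le\beta(1)\beta'(1)$.
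\end{example}

\section{Leading terms}\label{se:leading}

We now turn to $Q$-polynomial schemes. It takes no extra effort to include their multivariate version, which was introduced in \cite{BCPVZ24} and \cite{BKZZ}. We use the description in terms of Krein parameters from \cite{BKZZ}.

Let $\le$ be a \emph{monomial order} on $\N^\ell$, that is, a total order with least element $0$ such that $\alpha<\beta$ implies $\alpha+\gamma<\beta+\gamma$. The symbols $\eps$ and $\eps'$ will always denote standard basis vectors of $\N^\ell$, possibly equal.

\begin{definition}\label{def:Q}
A commutative scheme is \emph{$\ell$-variate $Q$-polynomial} if its primitive idempotents are labeled by a set $D\subseteq\N^\ell$, with $E_0=J/|X|$, such that:
\begin{enumerate}[(I)]
\item $D$ contains every $\eps$, and $\alpha+\eps\in D$ with $\alpha\in\N^\ell$ implies $\alpha\in D$;
\item if $\beta\in\eps*\alpha$, then $\beta\le\alpha+\eps$;
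\item if $\alpha\in D$ and $\alpha+\eps\in D$, then $\alpha+\eps\in\eps*\alpha$.
\end{enumerate}
The \emph{$Q$-polynomial schemes} in the classical sense are the symmetric schemes that satisfy these conditions for $\ell=1$. In that case $D=\{0,\dots,d\}$.
\end{definition}

\begin{example}\label{ex:johnson}
The Johnson scheme $J(v,3)$, with $v\ge6$, is $Q$-polynomial with
\[ q_{10}^1=1,\qquad q_{11}^2=\frac{4v(v-1)(v-4)}{3(v-2)(v-3)^2},\qquad q_{12}^3=\frac{v(v-1)}{(v-3)(v-4)} . \]
These numbers are the duals of the intersection numbers $c_1\le c_2\le c_3$ of a distance-regular graph. They tend to $1$, $4/3$ and $1$ as $v\to\infty$, so they are not monotone in general.
\end{example}

For the rest of this section, we assume that the scheme is as in Definition~\ref{def:Q}. We set $V_\alpha:=0$ for $\alpha\in\Z^\ell\setminus D$.

\begin{lemma}\label{le:Qsquare}
Let $\alpha\in\N^\ell$ and assume that $\tau:=\alpha+\eps+\eps'$ lies in $D$. Then $(\alpha,\alpha+\eps,\alpha+\eps',\tau)$ is a square of type $(\eps,\eps')$.
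\end{lemma}
\begin{proof}
By (I) and (III), we have $\alpha+\eps\in\eps*\alpha$ and $\tau\in\eps'*(\alpha+\eps)$. Conversely, if $\gamma\in\eps*\alpha$ and $\tau\in\eps'*\gamma$, then (II) gives $\tau\le\gamma+\eps'\le\alpha+\eps+\eps'=\tau$, so $\gamma=\alpha+\eps$. The same argument applies with $\eps$ and $\eps'$ interchanged.
\end{proof}

\begin{definition}
For $f\in V_\eps$, the \emph{raising operator} $A(f)\colon V\to V$ acts on $V_\alpha$ as $A_\alpha^{\alpha+\eps}(f)$ if $\alpha+\eps\in D$, and as zero otherwise.
\end{definition}

\begin{proposition}\label{pr:leading}
The raising operators commute. There is a commutative and associative product $\bullet$ on $V$, with identity element $\one$, such that $f\bullet g=A(f)g$ for all $f\in V_\eps$ and $g\in V$, and such that
\[ V_\alpha\bullet V_\beta=V_{\alpha+\beta}\qquad\text{for all }\alpha,\beta\in D. \]
\end{proposition}
\begin{proof}
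Let $f\in V_\eps$ and $f'\in V_{\eps'}$. If $\alpha+\eps+\eps'\in D$, then $A(f)A(f')$ and $A(f')A(f)$ agree on $V_\alpha$ by Lemmas~\ref{le:commute} and~\ref{le:Qsquare}. Otherwise, both vanish on $V_\alpha$.

Let $\G$ be the commutative algebra generated by the identity and the raising operators. Let $\G_\alpha$ be the span of those products of raising operators whose labels $\eps$ add up to $\alpha$. By the first identity in \eqref{eq:bal}, the space $V_{\alpha+\eps}$ is spanned by the subspaces $A(f)V_\alpha$ with $f\in V_\eps$. By induction, $\G_\alpha\one=V_\alpha$. So the map
\[ \G\to V\colon p\mapsto p\one \]
is surjective. It is also injective, because $p\one=0$ implies $pV=p\G\one=\G p\one=0$. We use this map to transport the product of $\G$ to $V$. The remaining claims follow from $A(f)\one=f$ and $\G_\alpha\G_\beta=\G_{\alpha+\beta}$.
\end{proof}

\begin{remark}
For a symmetric scheme, we have $0\in\alpha*\alpha$ for all $\alpha$. The Krein fusion law then has no non-trivial $\Z^\ell$-grading in the sense of \cite{DPSV20}. Proposition~\ref{pr:leading} says that the same spaces $V_\alpha$ do form a decomposition for the group fusion law of $\Z^\ell$, once we replace each product by a multiple of its leading term.
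\end{remark}

\section{Inequalities for the multiplicities}\label{se:ineq}

We can now prove the two conjectures. The first one comes directly from the squares in Lemma~\ref{le:Qsquare}. For the second one, we need the product $\bullet$.

\begin{lemma}\label{le:transfer}
Consider an $\ell$-variate $Q$-polynomial scheme and let $\alpha,\beta\in\N^\ell$ be such that $\tau:=\alpha+\beta+\eps$ lies in $D$. Then $m_\alpha m_\beta\le m_{\alpha+\eps}m_{\beta+\eps}$.
\end{lemma}
\begin{proof}
Let $(f_k)$ be an orthonormal basis of $V_\eps$ and let $A_k:=A(f_k)$. Consider the map
\[ S:=\sum_k A_k\otimes A_k^*\colon V_\alpha\otimes V_{\beta+\eps}\to V_{\alpha+\eps}\otimes V_\beta , \]
and let
\[ T\colon V_\alpha\otimes V_{\beta+\eps}\to V_\tau\quad\text{and}\quad T'\colon V_{\alpha+\eps}\otimes V_\beta\to V_\tau \]
be given by the product $\bullet$. For $g\in V_\alpha$ and $h\in V_{\beta+\eps}$, we get from \eqref{eq:bal} that
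\[ T'S(g\otimes h)=\sum_k f_k\bullet g\bullet A_k^*h=g\bullet\sum_k A_kA_k^*h=T(g\otimes h). \]
In the same way, $TS^*=T'$. Hence $TS^*S=T$. Since $T$ maps onto $V_\tau\neq0$, the operator norm of $S$ is at least $1$.

On the other hand, let $\xi\in V_\alpha\otimes V_{\beta+\eps}$ and $\eta\in V_{\alpha+\eps}\otimes V_\beta$ be unit vectors. Then $(S\xi,\eta)=\sum_k\bigl((A_k\otimes\id)\xi,(\id\otimes A_k)\eta\bigr)$. By the Cauchy--Schwarz inequality and \eqref{eq:bal},
\[ |(S\xi,\eta)|^2\le\sum_k\|(A_k\otimes\id)\xi\|^2\cdot\sum_k\|(\id\otimes A_k)\eta\|^2=\frac{m_{\alpha+\eps}}{m_\alpha}\cdot\frac{m_{\beta+\eps}}{m_\beta}. \]
So the right hand side is at least $1$.
\end{proof}

\begin{theorem}\label{thm:multi}
Consider an $\ell$-variate $Q$-polynomial scheme and let $\alpha,\beta,\gamma\in\N^\ell$ be such that $\alpha+\beta+\gamma\in D$. Then:
\begin{enumerate}[\rm (i)]
\item $m_\alpha\,m_{\alpha+\beta+\gamma}\le m_{\alpha+\beta}\,m_{\alpha+\gamma}$;
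\item $m_\alpha\,m_\beta\le m_{\alpha+\gamma}\,m_{\beta+\gamma}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a path $0=\gamma_0,\gamma_1,\dots,\gamma_n=\gamma$ in $\N^\ell$ whose steps $\gamma_s-\gamma_{s-1}$ are standard basis vectors. By (I), all labels used below lie in $D$.
\begin{enumerate}[\rm (i)]
\item By Theorem~\ref{thm:square} and Lemma~\ref{le:Qsquare}, the ratio $m_{\delta+\eps}/m_\delta$ does not increase when we add a standard basis vector to $\delta$. Hence it does not increase when we add $\beta$ to $\delta$. This gives
\[ \frac{m_{\alpha+\beta+\gamma_s}}{m_{\alpha+\beta+\gamma_{s-1}}}\le\frac{m_{\alpha+\gamma_s}}{m_{\alpha+\gamma_{s-1}}}\qquad\text{for } 1\le s\le n. \]
Now take the product over $s$.
\item Apply Lemma~\ref{le:transfer} to the labels $\alpha+\gamma_{s-1}$ and $\beta+\gamma-\gamma_s$, with $\eps=\gamma_s-\gamma_{s-1}$. These three add up to $\alpha+\beta+\gamma$, so
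\[ m_{\alpha+\gamma_{s-1}}\,m_{\beta+\gamma-\gamma_s}\le m_{\alpha+\gamma_s}\,m_{\beta+\gamma-\gamma_{s-1}} . \]
Again, take the product over $s$. \qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{co:conj}
The multiplicities of a $Q$-polynomial scheme satisfy \eqref{eq:main1} and \eqref{eq:main2}. In particular, the conjectures of Bannai--Ito and of Stanton are true.
\end{corollary}
\begin{proof}
For \eqref{eq:main1}, take $(\alpha,\beta,\gamma)=(i-1,1,1)$ in Theorem~\ref{thm:multi}(i). Thus the ratios $m_i/m_{i-1}$ do not increase, so the sequence is unimodal. For \eqref{eq:main2}, take $(\alpha,\beta,\gamma)=(i,i,j-i)$ in Theorem~\ref{thm:multi}(ii). Stanton's inequalities are the cases $j=i+1$ and $j=d-i$.
\end{proof}

In one variable, the maps in \eqref{eq:BC} are endomorphisms. Comparing them with the identity gives a stronger inequality.

\begin{theorem}\label{thm:sharp}
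The multiplicities of a $Q$-polynomial scheme satisfy
\[ (m_i^2-m_{i-1}m_{i+1})(m_1m_i-m_{i+1})\ge m_{i-1}(m_i-m_{i+1})^2\qquad\text{for } 1\le i\le d-1. \]
\end{theorem}
\begin{proof}
Consider the square $(i-1,i,i,i+1)$, with the same orthonormal basis $(f_k)$ of $V_1$ in both directions, and let $A_k:=A(f_k)$. Then $B_{kl}=A_k^*A_l$ and $C_{kl}=A_lA_k^*$, both restricted to $V_i$. Let $I_{kl}:=\delta_{kl}\id_{V_i}$. By \eqref{eq:bal},
\[ \langle I,I\rangle=m_1m_i,\qquad\langle B,I\rangle=m_{i+1},\qquad\langle C,I\rangle=m_i . \]
Together with Theorem~\ref{thm:square}, this gives
\[ \|I-B\|^2=m_1m_i-m_{i+1},\qquad\langle C-B,I-B\rangle=m_i-m_{i+1}. \]
The claim now follows from \eqref{eq:defect} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{example}
If $m_1=10$ and $m_2=30$, then \eqref{eq:main1} gives $m_3\le90$, whereas Theorem~\ref{thm:sharp} gives $m_3\le79$.
\end{example}

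\begin{remark}\label{rm:entropy}
For a $Q$-polynomial scheme and $0\le n\le d$, let
\[ T_n\colon V_1^{\otimes n}\to V_n\colon u_1\otimes\dots\otimes u_n\mapsto u_1\bullet\dots\bullet u_n . \]
Iterating the first identity in \eqref{eq:bal} gives $T_nT_n^*=\id_{V_n}$. So $T_n^*$ is an isometric embedding and $T_n^*T_n$ is a projection of rank $m_n$. By the second identity, the density matrix $T_n^*T_n/m_n$ has partial trace $T_{n-1}^*T_{n-1}/m_{n-1}$. Hence $\log m_n$ is the von Neumann entropy of $n$ out of $d$ particles in a symmetric quantum state. From this point of view, the two parts of Theorem~\ref{thm:multi} are instances of the strong subadditivity and weak monotonicity inequalities of Lieb and Ruskai \cite{LR73}. The proofs above do not rely on their theorem.
\end{remark}

\section{The case of equality}\label{se:equality}

The ordinary $n$-gon is a $Q$-polynomial scheme with multiplicities $1,2,\dots,2$, followed by a final $1$ if $n$ is even. For $n\ge7$, it gives equality in \eqref{eq:main1}. We show that equality always forces $m_1=2$. The product $\bullet$ no longer suffices for this, and we will return to the pointwise product.

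Throughout this section, the scheme is $Q$-polynomial in the classical sense, with $d\ge2$. We write $m:=m_1$. Since the scheme is symmetric, each $V_i$ is closed under complex conjugation. For $f,g\in V_1$, the function $fg$ lies in $V_0\oplus V_1\oplus V_2$, and its component in $V_2$ is $(q_{11}^2)^{1/2}f\bullet g$. In particular, $\overline{f\bullet g}=\overline f\bullet\overline g$. If $(f_k)$ is an orthonormal basis of $V_1$, then $\sum_k f_k\overline{f_k}$ is constant because $E_1$ has constant diagonal. Therefore
\begin{equation}\label{eq:sphere}
 \sum_k f_k\bullet\overline{f_k}=0 .
\end{equation}

\begin{definition}
An orthonormal basis $z_1,\dots,z_m$ of $V_1$ is \emph{diagonal} if $z_s\bullet z_t=0$ for all $s\neq t$ and the elements $z_s\bullet z_s$ are linearly independent.
\end{definition}

\begin{lemma}\label{le:diag}
If $m_i^2=m_{i-1}m_{i+1}$ for some $i$ with $2\le i\le d-1$, then $V_1$ has a diagonal basis.
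\end{lemma}
\begin{proof}
By \eqref{eq:defect}, we have $B=C$ for the square $(i-1,i,i,i+1)$. So for all $f,g\in V_1$, the operators $A(f)^*A(g)$ and $A(g)A(f)^*$ have the same restriction $N(f,g)$ to $V_i$. On $V_i$, we then have
\[ N(f,g)N(f',g')=A(f)^*A(g)A(g')A(f')^*=A(g)A(f)^*A(f')^*A(g'). \]
The middle expression is symmetric in $g$ and $g'$, and the last one is symmetric in $f$ and $f'$. Hence
\begin{equation}\label{eq:N}
 N(f,g)N(f',g')=N(f,g')N(f',g)=N(f',g')N(f,g).
\end{equation}
So the operators $N(f,g)$ commute, and moreover $N(f,g)^*=N(g,f)$. It follows that $V_i$ has an orthonormal basis $(h_s)$ of common eigenvectors.

The eigenvalue of $N(f,g)$ on $h_s$ is $(A(g)h_s,A(f)h_s)$, which is a positive semidefinite Hermitian form on $V_1$. This form has rank at most $1$ by \eqref{eq:N} and has trace $1$ by \eqref{eq:bal}. So it equals $(g,z_s)\overline{(f,z_s)}$ for some unit vector $z_s\in V_1$. If $f\perp z_s$, then $\|A(f)^*h_s\|^2=(N(f,f)h_s,h_s)=0$. The symmetric multilinear form $(u_1\bullet\dots\bullet u_i,h_s)$ on $V_1$ therefore vanishes as soon as one of its arguments is orthogonal to $z_s$. Thus
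\begin{equation}\label{eq:power}
 (u_1\bullet\dots\bullet u_i,\,h_s)=\kappa_s\,(u_1,z_s)\cdots(u_i,z_s)
\end{equation}
for some $\kappa_s\in\C$. In the notation of Remark~\ref{rm:entropy}, this says that $T_i^*h_s=\overline{\kappa_s}\,z_s^{\otimes i}$. Since $T_i^*$ is isometric, $|\kappa_s|=1$ and the vectors $z_s$ are mutually orthogonal.

By the second identity in \eqref{eq:bal}, an element $g\in V_j$ with $j<d$ and $g\bullet V_1=0$ must be zero. By induction,
\begin{equation}\label{eq:faithful}
 g\in V_j,\quad j\le n\le d,\quad g\bullet V_{n-j}=0\quad\Longrightarrow\quad g=0 .
\end{equation}
If $u\in V_1$ is orthogonal to all $z_s$, then $u\bullet V_{i-1}=0$ by \eqref{eq:power}, so $u=0$. Hence the $z_s$ form a basis of $V_1$. Similarly, $z_s\bullet z_t\bullet V_{i-2}=0$ for $s\neq t$, so $z_s\bullet z_t=0$. Finally, \eqref{eq:power} shows that the $i$-th power of $z_s$ for the product $\bullet$ is $\kappa_sh_s$. Multiplying a relation $\sum_s\lambda_s\,z_s\bullet z_s=0$ by the $(i-2)$-nd power of $z_t$ and taking the inner product with $h_t$ now gives $\lambda_t=0$.
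\end{proof}

\begin{lemma}\label{le:two}
If $V_1$ has a diagonal basis, then $m=2$.
\end{lemma}
\begin{proof}
We first determine the effect of complex conjugation. Write $\overline{z_s}=\sum_r\lambda_{sr}z_r$. For $s\neq t$, the relation $\overline{z_s}\bullet\overline{z_t}=0$ gives $\lambda_{sr}\lambda_{tr}=0$ for all $r$. So the invertible matrix $(\lambda_{sr})$ is monomial, and $\overline{z_s}\in\C z_{s'}$ for a permutation $s\mapsto s'$ with $s''=s$. Now \eqref{eq:sphere} reads $\sum_{s=s'}\lambda_{ss}\,z_s\bullet z_s=0$. Therefore $s'\neq s$ for all $s$, and in particular $m\ge2$.

Next, we use associativity. For $s\neq t$, the pointwise product $z_sz_t$ lies in $V_0\oplus V_1$. If $r$, $s$ and $t$ are distinct, then the components in $V_2$ of the two sides of $z_r(z_sz_t)=(z_rz_s)z_t$ give
\[ (z_sz_t,z_r)\;z_r\bullet z_r=(z_rz_s,z_t)\;z_t\bullet z_t , \]
so $(z_sz_t,z_r)=0$. Thus $z_sz_t$ is a linear combination of $\one$, $z_s$ and $z_t$ whenever $s\neq t$. Taking $t=s'$ and using $(z_s,z_s)=1$, we get
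\begin{equation}\label{eq:modulus}
 |z_s|^2\in\one+\C z_s+\C\overline{z_s}\qquad\text{for all } s.
\end{equation}

Assume now that $m>2$ and choose $s$ and $t$ with $t\notin\{s,s'\}$. Then $\overline{z_t}$ is orthogonal to $\one$, $z_s$ and $\overline{z_s}$. By \eqref{eq:modulus},
\[ (z_sz_t,\one)=(z_s,\overline{z_t})=0\quad\text{and}\quad(z_sz_t,z_s)=(|z_s|^2,\overline{z_t})=0 . \]
By symmetry, also $(z_sz_t,z_t)=0$, and hence $z_sz_t=0$. So $z_s$ vanishes at any point where $z_t$ does not. Evaluating \eqref{eq:modulus} at such a point gives $0=1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:strict}
Consider a $Q$-polynomial scheme with $d\ge2$ and $m_1\neq2$. Then:
\begin{enumerate}[\rm (i)]
\item $m_{i-1}m_{i+1}<m_i^2$ for $1\le i\le d-1$;
\item $m_i<m_j$ whenever $i<j$ and $i+j<d$;
\item there is an index $h$ with $\lfloor d/2\rfloor\le h\le d$ such that
\[ m_0<m_1<\dots<m_h\ge m_{h+1}>m_{h+2}>\dots>m_d . \]
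\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}[\rm (i)]
\item For $i\ge2$, combine Corollary~\ref{co:conj} with Lemmas~\ref{le:diag} and~\ref{le:two}. For $i=1$, notice that $V_2=V_1\bullet V_1$ is a quotient of the symmetric square of $V_1$. It is a proper quotient by \eqref{eq:sphere}, applied to a real orthonormal basis. So $m_2<m(m+1)/2\le m^2$.
\item Let $r_a:=m_a/m_{a-1}$ for $1\le a\le d$. By (i), these ratios are strictly decreasing. By Lemma~\ref{le:transfer}, we have $r_ar_b\ge1$ if $a+b\le d+1$. Hence $r_ar_b>r_ar_{b+1}\ge1$ if $a+b\le d$, and therefore
\[ (m_j/m_i)^2=\prod_{a=i+1}^{j}r_a\,r_{i+j+1-a}>1 . \]
\item By the proof of (ii), we have $r_a>1$ for $a\le d/2$. Let $h$ be the largest index with $r_h>1$, and use once more that the ratios are strictly decreasing. \qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The condition $i+j<d$ in Theorem~\ref{thm:strict}(ii) cannot be weakened to $i+j\le d$. Indeed, if $m_d=1$, as for the binary Hamming schemes, then the pairing $V_i\times V_{d-i}\to V_d$ is non-degenerate by \eqref{eq:faithful}, so $m_i=m_{d-i}$ for all $i$. We have not determined whether $m_i=m_{d-i}$ can hold for some $i<d/2$ when $m_d>1$ and $m_1>2$.
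\end{remark}

\end{document}
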